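# A Fourier series proof of the Strouse–Timotin–Zarrabi theorem on truncated Toeplitz operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strouse, Timotin and Zarrabi proved that certain sums of tensor products of truncated Toeplitz operators are unitarily equivalent to a single truncated Toeplitz operator. We give a short, self-contained proof of their theorem in full generality. The tensor formula is obtained by substituting an inner function into the Fourier series of one scalar function. The same formula, with both symbols equal to 1, shows that the intertwining map is isometric. The proof also covers some infinite sums.

## 1. The theorem

Let $m$ be normalized Lebesgue measure on the unit circle, let $L^2=L^2(m)$, and let $H^2\subset L^2$ be the Hardy space of the disc $\mathbb D$. Inner functions are understood to be nonconstant. For an inner function $u$, put
$$K_u=H^2\ominus uH^2,\qquad K_u^\infty=K_u\cap H^\infty,$$
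and let $P_u$ be the orthogonal projection of $L^2$ onto $K_u$. The reproducing kernels of $K_u$ are
$$k^u_\lambda(z)=\frac{1-\overline{u(\lambda)}u(z)}{1-\bar\lambda z},\qquad \lambda\in\mathbb D .$$
They are bounded and have dense span, so $K_u^\infty$ is dense in $K_u$.

For $\eta\in L^2$, the *truncated Toeplitz operator* $A^u_\eta$ is defined on $K_u^\infty$ by $A^u_\eta f=P_u(\eta f)$; see [8]. Thus
$$\langle A^u_\eta f,g\rangle=\int \eta f\bar g\,dm\qquad(f,g\in K_u^\infty).\tag{1}$$
If $A^u_\eta$ is bounded, the same symbol denotes its extension to $K_u$.

The following is the main theorem of [9], Theorem 3.2 there. We include the unitarity of $\omega$, which is established separately in [9], as part of what must be proved.

**Theorem (Strouse–Timotin–Zarrabi).** *Let $B$ and $\Theta$ be inner functions. The formula*
$$\omega(h\otimes f)=h\cdot(f\circ B)$$
*defines a unitary operator $\omega:K_B\otimes K_\Theta\to K_{\Theta\circ B}$. Suppose that $\psi,\phi\in L^2$ satisfy:*

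- (a) *the operators $A^B_{\bar B^j\psi}$, $j\in\mathbb Z$, are bounded, and only finitely many are nonzero;*
- (b) *$A^\Theta_\phi$ is bounded;*
- (c) *$\psi\,(\phi\circ B)\in L^2$.*

*Then $A^{\Theta\circ B}_{\psi(\phi\circ B)}$ and all the operators $A^\Theta_{z^j\phi}$ are bounded, and*
$$A^{\Theta\circ B}_{\psi(\phi\circ B)}\,\omega=\omega\sum_{j\in\mathbb Z}A^B_{\bar B^j\psi}\otimes A^\Theta_{z^j\phi}.\tag{2}$$

### Previous work

Cima, Garcia, Ross and Wogen [3, Theorem 5.8] showed that inflations of Toeplitz matrices are unitarily equivalent to truncated Toeplitz operators. They asked whether the same holds for inflations of arbitrary truncated Toeplitz operators. The case $\psi=1$ of the theorem answers their question. The theorem is surveyed in [5, Section 9]. I know of no earlier proof of it other than the one in [9].

That proof adapts a technique of Cowen [4] and has five parts, numbered here as in the arXiv version.

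1. A rank-one perturbation argument and induction show that each $A^\Theta_{z^j\phi}$ is bounded (Lemma 2.1).
2. The decomposition $L^2=\bigoplus_{j\in\mathbb Z}B^jK_B$ gives a unitary $\Omega_B:K_B\otimes L^2\to L^2$ (Proposition 2.2).
3. The conjugation on $K_\Theta$ and the backward shift on $K_B$ are used to identify the images of $K_B\otimes\Theta H^2$ and $K_B\otimes K_\Theta$ (Proposition 2.3).
4. Multiplication by $\psi(\phi\circ B)$ is transported through $\Omega_B$ (Lemma 3.1).
5. The result is compressed to the model space (Theorem 3.2).

### What is new

The new contribution is the proof. It rests on the scalar identity (3) below, which is obtained from an ordinary Fourier series before any unitary has been constructed. That identity gives both the isometry of $\omega$ and formula (2). We need neither the decomposition of $L^2$, nor the auxiliary unitary $\Omega_B$, nor the conjugation, nor the transport of multiplication operators and projections. No result of [9] is used. The same proof allows the finiteness condition in (a) to be weakened (Section 3).

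The ingredients are classical. The fact about composition that opens Section 2 is a form of Löwner's lemma; see [7]. Step 2 uses the standard construction for a product of reproducing kernels [2]. The particular factorization appears for finite Blaschke products $B$ in [1, Section 7], and a related one appears in [6]. Step 3 shortens the finite-rank idea of [9, Lemma 2.1]. Everything needed from these sources is proved below.

## 2. Proof

We first recall why composition with $B$ makes sense on $L^2$. Since $\int B^n\,dm=B(0)^n$ for $n\ge0$, the image of $m$ under $B$ has the same Fourier coefficients as the Poisson measure of the point $B(0)$. The two measures are therefore equal. The Poisson measure has bounded density, so **$F\mapsto F\circ B$ is well defined and bounded on $L^2$**. On $H^2$ this map agrees with composition in the disc, by approximation with Taylor polynomials. In particular, $\Theta\circ B$ is inner.

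Write $\chi=\psi\,(\phi\circ B)$.

### Step 1. The identity

Let $\psi,\phi\in L^2$ be arbitrary. Take $h_1,h_2\in K_B^\infty$ and $f_1,f_2\in K_\Theta^\infty$, and put $x_i=h_i\,(f_i\circ B)$. By (1), the Fourier series of $\phi f_1\bar f_2\in L^2$ is
$$\phi f_1\bar f_2=\sum_{j\in\mathbb Z}\langle A^\Theta_{z^j\phi}f_1,f_2\rangle\,\bar z^{\,j}.$$
Substitute $B$ for $z$, which preserves convergence in $L^2$. Then integrate against $\psi h_1\bar h_2\in L^2$ and use (1) again:
$$\boxed{\ \int\chi\,x_1\bar x_2\,dm=\sum_{j\in\mathbb Z}\langle A^B_{\bar B^j\psi}h_1,h_2\rangle\,\langle A^\Theta_{z^j\phi}f_1,f_2\rangle .\ }\tag{3}$$

### Step 2. The map $\omega$ is unitary

The formula for the kernels gives
$$k^{\Theta\circ B}_\lambda(\mu)=k^B_\lambda(\mu)\,k^\Theta_{B(\lambda)}(B(\mu))\qquad(\lambda,\mu\in\mathbb D).$$
This says that $k^{\Theta\circ B}_\lambda\mapsto k^B_\lambda\otimes k^\Theta_{B(\lambda)}$ preserves inner products. It therefore extends to an isometry $V:K_{\Theta\circ B}\to K_B\otimes K_\Theta$. For $h\in K_B$ and $f\in K_\Theta$,
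$$\big(V^*(h\otimes f)\big)(\lambda)=\langle h\otimes f,\;k^B_\lambda\otimes k^\Theta_{B(\lambda)}\rangle=h(\lambda)f(B(\lambda)).$$
So $\omega=V^*$ is a well-defined bounded operator onto $K_{\Theta\circ B}$.

Now take $\psi=\phi=1$ in (3). The terms with $j\ne0$ vanish because $K_B\perp BH^2$. What remains is $\langle x_1,x_2\rangle=\langle h_1,h_2\rangle\langle f_1,f_2\rangle$. By linearity and density, $\omega$ is isometric, and hence unitary.

### Step 3. The operators $A^\Theta_{z^j\phi}$ are bounded

Let $n\ge1$ and $f\in K_\Theta^\infty$. Write $f=p+z^ng$, where $p$ is a polynomial of degree less than $n$ and $g\in H^\infty$. Then $g\in K_\Theta$, since both $f$ and $p$ are orthogonal to $z^n\Theta H^2$. Also $\|g\|_2\le\|f\|_2$, and $\|p\|_\infty\le\sqrt n\,\|f\|_2$ by Cauchy–Schwarz.

Applying $P_\Theta$ to $\bar z^n\phi f=\phi g+\bar z^n\phi p$ and using (b), we obtain
$$\|A^\Theta_{z^j\phi}\|\le\|A^\Theta_\phi\|+\sqrt{|j|}\,\|\phi\|_2\tag{4}$$
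for $j=-n$. By (1), conjugating a symbol does not change the norm of the operator. So the same estimate for $\bar\phi$ gives (4) for $j=n$.

### Step 4. Conclusion

By (a) and (4),
$$T=\omega\Big(\sum_jA^B_{\bar B^j\psi}\otimes A^\Theta_{z^j\phi}\Big)\omega^*$$
is a bounded operator on $K_{\Theta\circ B}$. Let $D$ be the linear span of the functions $h\,(f\circ B)$ with $h\in K_B^\infty$ and $f\in K_\Theta^\infty$. By Step 2, $D$ is dense in $K_{\Theta\circ B}$, and (3) says that
$$\langle Tx,y\rangle=\int\chi\,x\bar y\,dm\qquad(x,y\in D).$$
For fixed $y\in D$ we have $\chi\bar y\in L^2$ by (c), so this equality extends by continuity to all $x\in K_{\Theta\circ B}$. Since $D$ is dense, $Tx=P_{\Theta\circ B}(\chi x)$ whenever $\chi x\in L^2$, and in particular for all $x\in K^\infty_{\Theta\circ B}$. Thus $A^{\Theta\circ B}_\chi$ is bounded and equals $T$, which is (2). $\blacksquare$

## 3. Infinite sums

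Identity (3) holds for all $\psi,\phi\in L^2$. Hypothesis (a) was used only to make sense of the sum defining $T$. This gives an extension with no further work.

**Corollary.** *The theorem remains true if* (a) *is replaced by*

- (a′) *the operators $A^B_{\bar B^j\psi}$ are bounded, and $\sum_{j}\sqrt{|j|}\,\|A^B_{\bar B^j\psi}\|<\infty$.*

*The series in* (2) *then converges in operator norm, and*
$$\big\|A^{\Theta\circ B}_{\psi(\phi\circ B)}\big\|\le\sum_{j\in\mathbb Z}\|A^B_{\bar B^j\psi}\|\Big(\|A^\Theta_\phi\|+\sqrt{|j|}\,\|\phi\|_2\Big).$$

*Proof.* By (4) and (a′), the series defining $T$ converges absolutely in norm, with the stated bound. Step 4 applies unchanged. $\blacksquare$

Condition (a′) is strictly weaker than (a). For $B=z^n$, the operator $A^B_{\bar B^j\psi}$ has matrix $\big(\hat\psi(nj+r-s)\big)_{0\le r,s<n}$. In this case (a) forces $\psi$ to be a trigonometric polynomial, while (a′) holds for every $C^\infty$ function $\psi$ on the circle.
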